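\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rot}{\operatorname{rot}}
\title{Closed form reduction of Plebanski gravity in diagonal variables for arbitrary cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve all seven initial value constraints of Ashtekar's theory, locally and in closed form, for every value of the cosmological constant. The CDJ matrix is diagonalized, one of its eigenvalues serves as time, and the connection is not truncated. The general solution is then a rational expression in four arbitrary functions and finitely many of their derivatives, with no integral and no differential equation left over. It covers an open dense set of jets of complex or Euclidean Einstein metrics. We also find explicit canonical coordinates for the two degrees of freedom and compute the reduced action. By contrast, we show that the diagonal connection used in earlier quantizations admits only Bianchi I spacetimes. Lorentzian reality conditions and quantum dynamics are not solved here.
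\end{abstract}

\section{Introduction}

To isolate the physical degrees of freedom of general relativity one must solve its initial value constraints. In the Ashtekar variables \cite{ASH}, Capovilla, Dell and Jacobson (CDJ) solved four of the seven constraints algebraically, and identified the Gauss law and the reality conditions as the remaining problems \cite{CDJ}. Newman and Rovelli solved the Gauss and vector constraints, leaving the scalar one \cite{NR}. Thiemann solved all of them in the presence of matter, by eliminating matter momenta \cite{TH}. Ita \cite{ITA1} proposed a reduction in which both the CDJ matrix and the connection are diagonal. He quantized it for vanishing cosmological constant $\Lambda$, and subsequently for $\Lambda\neq0$ \cite{ITA2}. The work closest to ours is \cite{ITA3}, where only the CDJ matrix is diagonal and one of its invariants enters the gauge fixing. There the Gauss law becomes a linear system of partial differential equations for the connection, which the Cauchy--Kovalevskaya theorem solves for four free analytic functions. The metric approaches likewise leave elliptic, evolutionary or transport--elliptic systems to be solved \cite{CBY,RACZ,CK}.\footnote{These approaches treat real Lorentzian data and global questions, and in those respects the present paper does not replace them.} Formulas using differentiation alone exist for the linearized constraints \cite{BC,DELAY}. We know of none for the general solution of the nonlinear vacuum constraints.

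In this paper we give such a formula, and use the same variables to carry out for the full theory the reduction sought in \cite{ITA1}. The main observation is that the Gauss law becomes triangular, and linear at each step, on a hypersurface where one eigenvalue of the CDJ matrix is constant. Section 2 sets up this gauge, and section 3 reduces the Gauss law to a quadrature. Section 4 removes the quadrature, which gives the main result, and shows that its hypotheses hold generically. In section 5 we find canonical coordinates and the reduced action, and section 6 describes the corresponding Hilbert space. Section 7 determines which Einstein metrics have a diagonal connection. Section 8 is a summary, and an example needed in section 4 is worked out in Appendix A.

\section{Ashtekar variables in the eigenframe of the CDJ matrix}

The basic variables are a connection $A^a$ and a densitized triad $\widetilde\sigma^i_a$.\footnote{All statements are local and hold in two settings: real smooth fields, which for $\det\widetilde\sigma>0$ describe Euclidean signature, and holomorphic fields, which describe complex general relativity. Analytic Lorentzian spacetimes enter the second setting by complexification. Indices on the eigenvalues $\lambda_a$, $\mu_a$ do not by themselves imply a sum.} The curvature is $F^1=dA^1+A^2\wedge A^3$ and cyclic permutations, with magnetic field $B^i_a$. We write $\sigma_a=\frac12\epsilon_{ijk}\widetilde\sigma^i_a\,dx^j\wedge dx^k$. Up to a constant factor, the action is $\int dt\int_\Sigma\sigma_a\wedge\dot A^a$ plus multiples of the constraints
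\begin{equation}\label{CON}
\begin{gathered}
G_a=d\sigma_a+\epsilon_{abc}A^b\wedge\sigma_c=0,\qquad \epsilon_{ijk}\widetilde\sigma^j_aB^k_a=0,\\
\epsilon_{ijk}\epsilon^{abc}\widetilde\sigma^i_a\widetilde\sigma^j_b\Bigl(B^k_c+\frac\Lambda3\widetilde\sigma^k_c\Bigr)=0 .
\end{gathered}
\end{equation}
The last four constraints are solved by $\sigma_a=\Psi_{ab}F^b$ with $\Psi$ symmetric and $\operatorname{tr}\Psi^{-1}=-\Lambda$. This is their general solution when $B$ and $\widetilde\sigma$ are invertible \cite{CDJ}.

Suppose that the eigenvalues $\lambda_a$ of $\Psi$ are distinct, and rotate to the frame in which $\Psi$ is diagonal. Then
\begin{equation}\label{DIAG}
\sigma_a=\lambda_aF^a,\qquad \mu_1+\mu_2+\mu_3=-\Lambda,\qquad \mu_a=1/\lambda_a .
\end{equation}
Define $c_1=\lambda_2-\lambda_3$, $c_2=\lambda_3-\lambda_1$ and $c_3=\lambda_1-\lambda_2$, so that $c_1+c_2+c_3=0$. The Bianchi identity $dF^1=A^3\wedge F^2-A^2\wedge F^3$ turns the Gauss law into
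\begin{equation}\label{GAUSS}
\begin{aligned}
G_1&=d\lambda_1\wedge F^1+c_2\,A^2\wedge dA^3+c_3\,A^3\wedge dA^2,\\
G_2&=d\lambda_2\wedge F^2+c_3\,A^3\wedge dA^1+c_1\,A^1\wedge dA^3,\\
G_3&=d\lambda_3\wedge F^3+c_1\,A^1\wedge dA^2+c_2\,A^2\wedge dA^1 .
\end{aligned}
\end{equation}
If $\lambda_1$ is constant on $\Sigma$, then $A^1$ drops out of $G_1$. One may then solve the linear equation $G_1=0$ for $A^3$, and afterwards the linear equations $G_2=G_3=0$ for $A^1$.

\subsection{An eigenvalue as time}

Constancy of $\lambda_1$ is a choice of slicing. An Einstein metric with orthonormal coframe $(e^0,e^a)$ satisfies the Plebanski equations \cite{PLEB}
\begin{equation}\label{PL}
DS^a=0,\qquad F^a=(\Psi^{-1})_{ab}S^b,\qquad S^a=e^0\wedge e^a+\tfrac12\epsilon^{abc}e^b\wedge e^c ,
\end{equation}
and $S^a$ pulls back to $\sigma_a$. The tracefree part of $\Psi^{-1}$ is the self-dual Weyl curvature, so the $\mu_a$ are spacetime scalars. Following the idea of Bergmann and Komar \cite{BK}, we use two of them as coordinates:
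\begin{equation}\label{MU}
\mu_1=t,\qquad \mu_2=z,\qquad \mu_3=-\Lambda-t-z .
\end{equation}

Whether $t$ is a good clock can be read from the data on $\Sigma$. In the eigenframe, $DF^1=0$ and $DS^1=0$ give
\[
d\mu_1\wedge S^1+(\mu_3-\mu_1)A^2\wedge S^3+(\mu_1-\mu_2)A^3\wedge S^2=0 .
\]
Take $e_0$ normal to $\Sigma$ and wedge with $e^1$. The result is $e_0(\mu_1)=(\mu_3-\mu_1)A^2(e_2)+(\mu_2-\mu_1)A^3(e_3)$, which on $\Sigma$ reads
\begin{equation}\label{TAU}
e_0(\mu_1)\,e^1\wedge e^2\wedge e^3=\frac{\tau}{\lambda_1\lambda_2\lambda_3},\qquad
\tau=c_3\lambda_3^2\,A^3\wedge F^3-c_2\lambda_2^2\,A^2\wedge F^2 .
\end{equation}
So if $\mu_1$ is constant on $\Sigma$, then $d\mu_1\neq0$ in spacetime exactly when $\tau\neq0$.

\section{Reduction of the Gauss law to a quadrature}

From now on $\mu_1=t\neq0$ on $\Sigma$, and we assume
\begin{equation}\label{REG}
dz\wedge A^2\wedge A^3\neq0,\qquad A^2\wedge dA^2\neq0 .
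\end{equation}
The common kernel of $A^2$ and $A^3$ defines curves transverse to the surfaces of constant $z$. Label these curves by coordinates $(x,y)$. The connection then has the form
\begin{equation}\label{FORM}
A^1=w\,dz+\alpha,\qquad A^2=p,\qquad A^3=q,
\end{equation}
where $\alpha$, $p$ and $q$ have only $dx$ and $dy$ components. All components depend on $(x,y,z)$. Apart from signs of the eigenvectors, the only gauge freedom left is a $z$-independent change of $(x,y)$.

For such planar forms $\xi=(\xi_x,\xi_y)$ and $\zeta$ we use the notation
\[
[\xi,\zeta]=\xi_x\zeta_y-\xi_y\zeta_x,\qquad \rot\xi=\partial_x\xi_y-\partial_y\xi_x,\qquad \xi'=\partial_z\xi,
\]
together with $\nabla=(\partial_x,\partial_y)$ and $\Delta=[p,q]$. A three form is identified with its coefficient of $dz\wedge dx\wedge dy$, so that $\xi\wedge d\zeta=-[\xi,\zeta']$. Thus (\ref{REG}) says that $\Delta\neq0$ and $[p,p']\neq0$. By (\ref{MU}) the $\lambda_a$ and $c_a$ are known functions of $z$, with
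\begin{equation}
c_3'=-\lambda_2'=\lambda_2^2,\qquad c_2'=\lambda_3'=\lambda_3^2 .
\end{equation}
The curvature of (\ref{FORM}) is
\begin{equation}\label{CURV}
\begin{aligned}
F^1&=dz\wedge(\alpha'-\nabla w)+(\rot\alpha+\Delta)\,dx\wedge dy,\\
F^2&=dz\wedge(p'-wq)+(\rot p+[q,\alpha])\,dx\wedge dy,\\
F^3&=dz\wedge(q'+wp)+(\rot q+[\alpha,p])\,dx\wedge dy .
\end{aligned}
\end{equation}
Inserting this into (\ref{GAUSS}) and (\ref{TAU}) gives
\begin{align}
G_1&=-c_2[p,q']-c_3[q,p'],\label{G1}\\
G_2&=c_3[\alpha'-\nabla w,q]+[\alpha,\lambda_2^2q-c_1q']+c_1w\rot q-\lambda_2^2\rot p,\label{G2}\\
G_3&=c_2[\alpha'-\nabla w,p]+[\alpha,\lambda_3^2p-c_1p']+c_1w\rot p+\lambda_3^2\rot q,\label{G3}\\
\tau&=c_3\lambda_3^2\bigl(w\Delta-[q,q']\bigr)-c_2\lambda_2^2\bigl(w\Delta-[p,p']\bigr).\label{TAU2}
\end{align}

\subsection{The first component}

After exchanging $x$ and $y$ if necessary, we have $p_x\neq0$. There are then unique functions $u,v,r,\chi$ such that
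\begin{equation}\label{PQ}
p=u\,dx+v\,dy,\qquad q=r\,dy+\chi\,p ,
\end{equation}
and $\Delta=ur$. Since $[p,q']=ur'+\chi[p,p']$ and $[q,p']=-ru'+\chi[p,p']$, no derivative of $\chi$ occurs in $G_1$. Hence $G_1=0$ is equivalent to
\begin{equation}\label{CHI}
\chi=\frac{c_2\,ur'-c_3\,ru'}{c_1\,(uv'-vu')} .
\end{equation}

\subsection{The second and third components}

For $I\in\{x,y\}$ define planar forms $n_I$ and functions $h_I$, $j_I$ by
\begin{equation}\label{NHJ}
\begin{gathered}
n_I=c_3\,p_I\,q+c_2\,q_I\,p,\qquad h_I=c_3[\partial_Ip,q]+c_2[\partial_Iq,p],\\
j_I=\lambda_2^2\,p_I\rot p-\lambda_3^2\,q_I\rot q .
\end{gathered}
\end{equation}
They depend only on $p$ and $q$. Because $[n_x,n_y]=-c_2c_3\Delta^2\neq0$, we may trade $\alpha$ for the two functions $b_I=[\alpha,n_I]$:
\begin{equation}\label{ALPHA}
\alpha=\frac{b_x\,n_y-b_y\,n_x}{c_2c_3\Delta^2}.
\end{equation}

Let $\epsilon_x=(0,1)$ and $\epsilon_y=(-1,0)$. For any planar forms one has
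\[
[\xi,\epsilon_I]=\xi_I,\qquad \xi_I\zeta-\zeta_I\xi=[\xi,\zeta]\,\epsilon_I,\qquad \partial_I\xi-\nabla\xi_I=(\rot\xi)\,\epsilon_I .
\]
Differentiating $n_I$, and using these identities and $c_2+c_3=-c_1$, we find
\begin{equation}\label{DN}
\begin{aligned}
n_I'&=p_I(\lambda_2^2q-c_1q')+q_I(\lambda_3^2p-c_1p')+G_1\,\epsilon_I,\\
\rot n_I&=h_I-c_1(p_I\rot q+q_I\rot p).
\end{aligned}
\end{equation}
Now form $p_IG_2+q_IG_3$. By the first line of (\ref{DN}), the terms containing $\alpha$ add up to $[\alpha,n_I]'-\alpha_IG_1$. By the second line, the terms containing $w$ add up to $-\rot(wn_I)+wh_I$. Therefore
\begin{equation}
\alpha_IG_1+p_IG_2+q_IG_3=b_I'-\rot(wn_I)+wh_I-j_I .
\end{equation}
Since $\Delta\neq0$, once $G_1=0$ the remaining two constraints are equivalent to
\begin{equation}\label{QUAD}
b_I'=\rot(wn_I)-wh_I+j_I .
\end{equation}
The right hand side does not contain $b_I$. So $u,v,r,w$ can be chosen freely, and an integration in $z$ completes them to a solution of all the constraints.

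\section{General solution of the initial value constraints}

The integration can be avoided by using a potential for $w$. Gromov showed that generic underdetermined linear equations can be solved by differentiation \cite{GROMOV}. The one-variable device that we use is known in control theory as a flat output \cite{FLAT}.

Collect the coefficients of (\ref{QUAD}) into two columns of six functions,
\begin{equation}\label{PHI}
\phi=\bigl((n_x)_x,(n_x)_y,(n_y)_x,(n_y)_y,h_x,h_y\bigr)^T,\qquad \gamma=(0,0,0,0,j_x,j_y)^T ,
\end{equation}
and form the Wronskian with respect to $z$,
\begin{equation}\label{W}
W=\det\bigl(\phi,\phi',\dots,\phi^{(5)}\bigr).
\end{equation}
We call a solution of (\ref{CON}) \emph{regular} if $B$ and $\widetilde\sigma$ are invertible, the $\lambda_a$ are distinct, $\lambda_1$ is constant, (\ref{REG}) holds, and $W\neq0$.\footnote{The last condition does not depend on the choice of $(x,y)$. For a vector field $X^I(x,y)$ one has $c_3[\mathcal L_Xp,q]+c_2[\mathcal L_Xq,p]=X^Ih_I+[\nabla X^I,n_I]$. A change of $(x,y)$ therefore multiplies $\phi$ by an invertible matrix independent of $z$.}

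Let $Y=(K_x,K_y,L_x,L_y)^T$ be a column made of two planar forms $K_I$ and two functions $L_I$. Then (\ref{QUAD}) holds if and only if, locally, there is a $Y$ with
\begin{equation}\label{LIFT}
Y'=w\phi-\gamma,\qquad b_I=\rot K_I-L_I .
\end{equation}
Indeed, the first equation says that $K_I'=wn_I$ and $L_I'=wh_I-j_I$, so differentiating the second gives (\ref{QUAD}). Conversely, given (\ref{QUAD}), take any $K_I$ with $K_I'=wn_I$ and put $L_I=\rot K_I-b_I$.

Where $W\neq0$, every column has a unique expansion $Y=-\sum_{m=0}^5\eta_m\phi^{(m)}$. Write $f=\eta_5$ and $\eta_{-1}=w$. The first equation of (\ref{LIFT}) then becomes
\[
\gamma-f\phi^{(6)}=\sum_{m=0}^5(\eta_{m-1}+\eta_m')\,\phi^{(m)} .
\]
This places no condition on $f$, and it determines the other unknowns one after another. Explicitly, define $k_0,\dots,k_5$ by Cramer's rule from
\begin{equation}\label{KM}
\sum_{m=0}^5k_m\,\phi^{(m)}=\gamma-f\phi^{(6)} .
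\end{equation}
Then all solutions of (\ref{LIFT}) are given by
\begin{equation}\label{REC}
\begin{gathered}
\eta_5=f,\qquad \eta_{m-1}=k_m-\eta_m'\quad(m=5,4,\dots,0),\qquad w=\eta_{-1},\\
(K_x,K_y,L_x,L_y)^T=-\sum_{m=0}^5\eta_m\phi^{(m)},\qquad b_I=\rot K_I-L_I .
\end{gathered}
\end{equation}
Each step from (\ref{DIAG}) to (\ref{REC}) is an equivalence for regular solutions. We have thus proved the main result.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix any $\Lambda$ and any $t\neq0$, and restrict $z$ so that the numbers (\ref{MU}) are distinct and nonzero. Let $u,v,r,f$ be arbitrary functions of $(x,y,z)$ with $ur(uv'-vu')\neq0$ and $W\neq0$. Define $p,q$ by (\ref{PQ}) and (\ref{CHI}), $w$ and $b_I$ by (\ref{KM}) and (\ref{REC}), and $\alpha$ by (\ref{ALPHA}). Then}
\[
A^1=w\,dz+\alpha,\qquad A^2=p,\qquad A^3=q,\qquad \sigma_a=F^a/\mu_a
\]
\emph{solves all seven constraints (\ref{CON}). Conversely, every regular solution has this form near each point, after a gauge rotation and a change of coordinates.}
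\medskip

The connection is a rational function of $z,t,\Lambda$ and of the derivatives of $u,v,r,f$ up to order 13. To see this, note that $\phi$ and $\gamma$ are of order 2, the $k_m$ are of order at most 8, and (\ref{REC}) adds at most five derivatives. The triad and the 3-metric $g^{ij}=\widetilde\sigma^i_a\widetilde\sigma^j_a/\det\widetilde\sigma$ are rational of order at most 14. In a given frame and coordinate system a solution determines $u,v,r$ uniquely. It determines $f$ up to the four integration constants in $K_I$, which depend only on $(x,y)$.

\subsection{Regular solutions are generic}

Appendix A constructs, for every $\Lambda$ and $t\neq0$, a real analytic regular solution with $\tau\neq0$ and $\det\widetilde\sigma>0$. By Theorem 1 it arises from some $u,v,r,f$. Hence $W$, $\det B$ and $\tau$ are rational functions of the jets of $u,v,r,f$ which do not vanish identically. They are therefore nonzero on an open dense set of jets.

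The same is true among spacetimes. We use two known facts. First, analytic Euclidean data satisfying the constraints are induced on a hypersurface of an Einstein manifold \cite{KOISO}. Second, for given $\Lambda$, the totally symmetrized covariant derivatives of the two Weyl spinors at a point are algebraically independent, and they determine the jet of an Einstein metric in normal coordinates polynomially \cite{PENROSE}.

By the second fact, the jets of a fixed high order for which $\Psi^{-1}$ is diagonal at the base point form an affine space. The jets of the $\mu_a$ and of the eigenframe connection are rational functions on this space, since perturbation theory for simple eigenvalues only divides by their differences. The same holds for the jets of the level set of $\mu_1$ and of the labels $(x,y)$, if the labels are chosen to equal two normal coordinates on the surface of constant $z$ through the point. So $d\mu_1\neq0$ and regularity on the level set follow from the nonvanishing of finitely many rational functions. By the first fact and (\ref{TAU}), these functions are all nonzero for the example in Appendix A. We conclude that \emph{Theorem 1 applies to a slice of every Einstein metric whose jet lies in a certain open dense set.}

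\subsection{Rational and localized solutions}

Polynomial $u,v,r,f$ give exact initial data whose components are rational functions of $(x,y,z)$. Replacing the free functions by Taylor polynomials, one matches any regular solution to any finite order at a point by such data. Replacing them by polynomial approximations, one approximates it in every $C^k$ norm on a small closed box. Thus rational solutions are locally dense among regular ones.

In the smooth setting, a $C^{14}$-small change of the free functions on a compact set gives an exact regular solution which is unchanged outside that set. Two solutions with nearby free functions are glued by a cutoff. In general such localized deformations are obtained by solving elliptic equations in weighted spaces \cite{GLUE}. For regular data they are explicit.

\section{Canonical structure on the reduced phase space}

We now evaluate $\sigma_a\wedge\delta A^a$ in the gauge (\ref{MU}), (\ref{FORM}). We allow $t$ to vary, so that the same calculation gives the Hamiltonian. The symbol $\simeq$ denotes equality up to a total variation and a spatial divergence. From (\ref{DIAG}) and (\ref{CURV}),
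\begin{equation}
\sigma_a\wedge\delta A^a=\lambda_1F^a\wedge\delta A^a-c_3[p'-wq,\delta p]+c_2[q'+wp,\delta q].
\end{equation}
Here $F^a\wedge\delta A^a=\frac12\delta\mathcal C+\frac12d(A^a\wedge\delta A^a)$, with the Chern--Simons form
\[
\mathcal C=A^1\wedge dA^1-[p,p']-[q,q']+2w\Delta .
\]
As $\lambda_1=1/t$ is constant on $\Sigma$, the first term is $\simeq\frac12\lambda_1^2\,\mathcal C\,\delta t$. For the others we use $c[\xi',\delta\xi]\simeq\frac12[\xi,\xi']\delta c-\frac12c'[\xi,\delta\xi]$, with $\delta c_3=-\lambda_1^2\delta t$ and $\delta c_2=(\lambda_1^2+\lambda_3^2)\delta t$. This gives
\begin{align}
\sigma_a\wedge\delta A^a&\simeq\Theta+\tfrac12\Bigl(\lambda_1^2\bigl(A^1\wedge dA^1+2w\Delta\bigr)+\lambda_3^2[q,q']\Bigr)\delta t,\label{POT}\\
\Theta&=\tfrac12\lambda_2^2[p,\delta p]-\tfrac12\lambda_3^2[q,\delta q]+w\bigl(c_2[p,\delta q]+c_3[q,\delta p]\bigr).
\end{align}
The one form $\Theta$ contains neither $\alpha$ nor any spatial derivative.

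To bring it to canonical form, define
\begin{equation}
\hat p=\lambda_2p,\qquad \hat q=\lambda_3q,\qquad \sinh s=\frac{c_1w}{\lambda_2\lambda_3},\qquad \nu=-\frac{c_2}{c_1}.
\end{equation}
In the complex setting we assume $\cosh s\neq0$ and choose a branch of $s$. Let
\begin{equation}\label{DARB}
\begin{gathered}
P=\tfrac12e^{-\nu s}\bigl(\hat p-e^{s}\hat q\bigr),\qquad Q=e^{\nu s}\bigl(\hat p+e^{-s}\hat q\bigr),\\
E=\bigl(\tfrac12e^{-s}+\nu\sinh s\bigr)[\hat p,\hat q].
\end{gathered}
\end{equation}
The map $(p,q,w)\mapsto(P,Q,s)$ is invertible because $\cosh s\neq0$. At fixed $t$,
\begin{align*}
[P,\delta Q]={}&\tfrac12[\hat p,\delta\hat p]-\tfrac12[\hat q,\delta\hat q]+\tfrac12e^{-s}[\hat p,\delta\hat q]-\tfrac12e^{s}[\hat q,\delta\hat p]\\
&+\bigl(\nu\cosh s-\tfrac12e^{-s}\bigr)[\hat p,\hat q]\,\delta s .
\end{align*}
Subtracting $\delta E$ cancels the term in $\delta s$. It leaves the coefficients $-\nu\sinh s$ and $-(1-\nu)\sinh s$ in front of $[\hat p,\delta\hat q]$ and $[\hat q,\delta\hat p]$. Since $-\nu c_1=c_2$ and $-(1-\nu)c_1=c_3$, we obtain
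\begin{equation}\label{CANON}
\Theta=[P,\delta Q]-\delta E=P_x\,\delta Q_y-P_y\,\delta Q_x-\delta E .
\end{equation}

It remains to show that $P$ and $Q$ are unconstrained. At fixed $t$, the variation of (\ref{G1}) is
\begin{equation}\label{VAR}
\delta G_1=-\bigl(c_2[p,\delta q]+c_3[q,\delta p]\bigr)'+c_1\bigl([\delta p,q']+[\delta q,p']\bigr)+\lambda_3^2[p,\delta q]+\lambda_2^2[q,\delta p].
\end{equation}
Varying $s$ at fixed $P$ and $Q$ in (\ref{DARB}) gives
\[
\delta p=\frac{c_2\sinh s\;p-c_3(\lambda_3/\lambda_2)\,q}{c_1\cosh s}\,\delta s,\qquad
\delta q=\frac{c_2(\lambda_2/\lambda_3)\,p+c_3\sinh s\;q}{c_1\cosh s}\,\delta s .
\]
For this variation the first bracket of (\ref{VAR}) vanishes identically. Hence $G_1$, written in terms of $(P,Q,s)$, contains no derivative of $s$. By (\ref{TAU2}) the other terms give
\begin{equation}
\frac{\partial}{\partial s}\bigl(G_1\cosh s\bigr)=\frac{\tau}{\lambda_2\lambda_3}.
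\end{equation}
So whenever $t$ is a good clock, the implicit function theorem solves $G_1=0$ pointwise for $s$ in terms of $P,Q,P',Q'$. Equation (\ref{QUAD}) then supplies $\alpha$. This proves the following.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Lambda$ be arbitrary, and consider on a small closed box a regular solution with $\tau\cosh s\neq0$. The nearby solutions of all seven constraints in the gauge (\ref{MU}), (\ref{FORM}) are parametrized freely and uniquely by $P$, $Q$ and the value of $\alpha$ on one surface $z=z_0$. Up to boundary terms, the symplectic form is}
\[
\Omega=\int d^3x\,\bigl(\delta P_x\wedge\delta Q_y-\delta P_y\wedge\delta Q_x\bigr).
\]

\subsection{The reduced action}

When $t$ varies, (\ref{CANON}) acquires terms from the explicit time dependence of (\ref{DARB}). Let $\partial_t$ denote the derivative at fixed $z,p,q,w$. Then (\ref{POT}) shows that on the constraint surface the action is, up to boundary terms,
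\begin{equation}\label{ACT}
\begin{gathered}
I=\int dt\,d^3x\,\bigl([P,\dot Q]-\mathcal H\bigr),\\
\mathcal H=-\tfrac12\lambda_1^2\bigl(A^1\wedge dA^1+2w\Delta\bigr)-\tfrac12\lambda_3^2[q,q']+[P,\partial_tQ]-\partial_tE .
\end{gathered}
\end{equation}
Its only nonlocality is the single integral (\ref{QUAD}), which enters through $A^1\wedge dA^1$.\footnote{Smolin and Soo proposed the Chern--Simons invariant as a time variable \cite{SS}. Here it appears in the conjugate role, as part of the Hamiltonian.} The lapse needs no integration: by (\ref{TAU}) it is $N=\pm\lambda_1\lambda_2\lambda_3(\det\widetilde\sigma)^{1/2}/\tau$.

By Theorem 1, compactly supported variations of $u,v,r,f$ give compactly supported variations of $(A,\sigma)$ which preserve the constraints. Every Einstein metric with regular slices is therefore a stationary point of (\ref{ACT}) under such variations. A converse would require, as in other axial gauges, an analysis of the boundary terms on surfaces of constant $z$, which we do not carry out.

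\section{Hilbert space for arbitrary cosmological constant}

Put $(X^1,\Pi_1)=(Q_y,P_x)$ and $(X^2,\Pi_2)=(Q_x,-P_y)$, and restore a factor $1/G$ in the action. By Theorem 2 these are two unconstrained canonical pairs, so their commutation relations can be represented in the standard way. For a real coordinate box $U$, take the symmetric Fock space over $L^2(U;\mathbb C^2)$, with annihilation operators $\mathsf a_1,\mathsf a_2$. In units of a fixed length, set
\begin{equation}
\hat X^m=\sqrt{\hbar G/2}\,(\mathsf a_m+\mathsf a_m^\dagger),\qquad \hat\Pi_m=-i\sqrt{\hbar G/2}\,(\mathsf a_m-\mathsf a_m^\dagger).
\end{equation}
The smeared fields are essentially self-adjoint, in agreement with the reality of $P$ and $Q$ in Euclidean signature. The coherent states are labelled by two arbitrary square integrable functions.

This is the kind of state space constructed in \cite{ITA1,ITA2}. The difference is that the canonical pairs now describe the untruncated theory, for every $\Lambda$, with no constraint left to impose. The construction is kinematical. It ignores the boundary data and the inequalities defining the chart, and we do not define $\mathcal H$ as an operator.

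\section{Comparison with the diagonal connection}

The reduction in \cite{ITA1,ITA2} sets the temporal part of the eigenframe connection to zero and takes its spatial part to be diagonal. In coordinates $(x^0,\dots,x^3)$ this means $A^m=a_m\,dx^m$, with no sums in this section. We now impose the full equations (\ref{PL}) on this ansatz, with $\Psi$ diagonal and invertible.

Here $F^1=da_1\wedge dx^1+a_2a_3\,dx^2\wedge dx^3$, and $S^a\wedge S^b$ is a nonzero multiple of $\delta^{ab}$. From $F^m\wedge F^m\neq0$ we see that all $a_m$ and $\partial_0a_m$ are nonzero. From
\[
F^1\wedge F^2=da_1\wedge dx^1\wedge da_2\wedge dx^2=0
\]
we get $\partial_3a_1/\partial_0a_1=\partial_3a_2/\partial_0a_2$, and cyclic permutations. So there are vector fields $Z_j=\partial_j-N_j\partial_0$ with $Z_ja_m=0$ for $m\neq j$.

The expression $G_1$ in (\ref{GAUSS}) vanishes as a spacetime three form. All of its terms except $d\lambda_1\wedge da_1\wedge dx^1$ contain $dx^2\wedge dx^3$. Wedging with $dx^2$ or $dx^3$, and permuting, gives $Z_j\lambda_m=0$ for $m\neq j$. The trace condition in (\ref{DIAG}) then gives $Z_j\lambda_j=0$ as well.

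The commutator of $Z_1$ and $Z_2$ is a multiple of $\partial_0$ which annihilates $a_3$, so it vanishes. The same holds for the other pairs. By the Frobenius theorem there is a new time $T$ such that $Z_j=\partial_j$ in the coordinates $(T,x^j)$. Hence $\lambda_m=\lambda_m(T)$ and $a_m=a_m(T,x^m)$.

Finally, equality of the three forms $S^m\wedge S^m$ says that $\lambda_m^2\,\partial_T\ln a_m$ is the same for each $m$. It can therefore depend only on $T$. So $a_m$ is a function of $T$ times a function of $x^m$, and the second factor is absorbed by redefining $x^m$. All fields now depend on $T$ alone.

We conclude that \emph{every Einstein metric obeying this ansatz is locally of Bianchi type I.} The ansatz is thus a truncation of general relativity. Its inhomogeneous solutions do not give inhomogeneous Einstein metrics, whereas (\ref{FORM}) is a choice of gauge.

\section{Summary}

On the level sets of an eigenvalue of the self-dual Weyl curvature, the vacuum constraints have a closed form general solution. For every $\Lambda$ it is a rational differential expression in four arbitrary functions, and it applies to generic complex and Euclidean Einstein metrics. The same gauge yields two explicit canonical pairs, and a Hamiltonian whose only nonlocality is one integral along curves.

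The results are local, and they exclude algebraically special metrics and the other cases where regularity fails. For a Lorentzian spacetime $\mu_1$ is in general complex, so our slices lie in its complexification. Expressing the Lorentzian reality conditions in terms of $u,v,r,f$ remains open, as does the construction of an operator for $\mathcal H$.

\section*{Appendix A: Existence of regular solutions}

Fix $\Lambda$ and $t\neq0$, and let
\[
\kappa=\frac{c_2}{c_3}=\frac{z(z+2t+\Lambda)}{(z+t+\Lambda)(t-z)} .
\]
This function tends to $-1$ as $z\to\infty$, while $1+\kappa=-c_1/c_3$ is not identically zero. So $\kappa$ is not constant. Choose
\[
u=1,\qquad v=\kappa,\qquad r=1+\kappa^2+x\kappa^4+y\kappa^5 .
\]
With $r_\kappa=\partial r/\partial\kappa$, equation (\ref{CHI}) gives $\chi=-\kappa r_\kappa/(1+\kappa)$. Then $p=(1,\kappa)$ and $q=(\chi,r+\kappa\chi)$, and (\ref{NHJ}) gives
\[
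\phi^T=c_3\bigl(-\kappa r_\kappa,\ r-\kappa^2r_\kappa,\ \kappa r-\kappa^2r_\kappa,\ \kappa(1+\kappa)r-\kappa^3r_\kappa,\ -\kappa\,\partial_xr,\ -\kappa\,\partial_yr\bigr).
\]
On the line $x=y=0$ this is
\[
\phi^T=c_3\bigl(-2\kappa^2,\ 1+\kappa^2-2\kappa^3,\ \kappa-\kappa^3,\ \kappa+\kappa^2+\kappa^3-\kappa^4,\ -\kappa^5,\ -\kappa^6\bigr).
\]
The six polynomials are linearly independent, as one sees from the coefficients of $\kappa^6,\kappa^5,\kappa^4,1,\kappa,\kappa^2$ in that order. The entries of $\phi$ are therefore linearly independent rational functions of $z$, and their Wronskian is not identically zero. Pick $z_0$ such that, at $(0,0,z_0)$, the $\mu_a$ are distinct and nonzero and $W$, $r$ and $\kappa'=uv'-vu'$ are nonzero.

Next take $w$ constant, and solve (\ref{QUAD}) with initial value $\alpha=kx\,dy$ on $z=z_0$, where $k$ is a constant. At the chosen point $\alpha=0$ and $\rot\alpha=k$. By (\ref{G2}) and (\ref{G3}), $\alpha'$ does not depend on $k$ there. Hence, by (\ref{CURV}), $\det B$ at that point is an affine function of $k$ with slope
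\[
\pm[p'-wq,\,q'+wp].
\]
This slope is a quadratic polynomial in $w$ with leading coefficient $\pm\Delta\neq0$. By (\ref{TAU2}), $\tau$ is an affine function of $w$ with slope
\[
(c_3\lambda_3^2-c_2\lambda_2^2)\Delta=c_3^2\,\kappa'\,\Delta\neq0 .
\]
So we can choose $w$, and then $k$, such that $\tau\neq0$ and $\det B\neq0$. For real $\Lambda$ and $t$ all choices can be real, and $k$ can be chosen so that $\det\widetilde\sigma=\lambda_1\lambda_2\lambda_3\det B>0$.

\end{document}
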